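\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\stabirr}{stab.irr}
\DeclareMathOperator{\unirr}{uni.irr}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\gon}{gon}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On connecting gonalities of hypersurfaces]{On connecting gonalities of hypersurfaces in $\mathbb{P}^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-connecting gonality of a complex projective variety is the least gonality of an irreducible curve through $q$ general points.
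We prove that for a very general hypersurface $X\subset\PP^{n+1}$ of degree $d\geq 2n+2$ it is at least $d-1-r$, where $r=\lfloor n/q\rfloor$, and that equality holds if and only if $r(r+1)\leq 2n$.
This computes the invariant for all $q>\sqrt{n/2}$, and shows that it reaches the degree of irrationality exactly at $q=n+1$.
\end{abstract}

\maketitle

\section{Introduction}

Each of the classical weakenings of rationality has a numerical counterpart.
For a smooth complex projective variety $X$ of dimension $n$, the \emph{degree of irrationality} $\irr(X)$ is the smallest degree of a dominant rational map to $\PP^n$.
Minimizing it over the products $X\times\PP^m$, or over the $n$-folds dominating $X$, one gets the invariants $\stabirr(X)$ and $\unirr(X)$ of Bastianelli \cite{B}.
The counterparts of uniruledness and of rational connectedness are the cases $q=1$ and $q=2$ of the \emph{$q$-connecting gonality}
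\begin{displaymath}
\conngon_q(X):=\min\left\{k\in\mathbb{N}\left|
\begin{array}{l}
q\text{ general points of }X\text{ lie on an irreducible}\\
\text{curve }C\subset X\text{ with }\gon(C)\leq k
\end{array}\right.\right\},
\end{displaymath}
where the gonality is computed on the normalization.
These two cases go back to \cite{BDELU}, and are denoted by $\covgon(X)$ and $\conngon(X)$.
Arbitrary values of $q$ were recently considered by Chen, Lazarsfeld and Moretti \cite{CLM}.
One has
\begin{equation}\label{equation Chain}
\begin{aligned}
\covgon(X)\leq\conngon_2(X)&\leq\conngon_3(X)\leq\cdots\\
\cdots&\leq\unirr(X)\leq\stabirr(X)\leq\irr(X).
\end{aligned}
\end{equation}
If two general points lie on a rational curve, then so does any number of them.
For curves of higher gonality, instead, additional points may force the gonality to increase, and it is natural to ask how fast this happens.

Bastianelli \cite{B} completed the computation of $\covgon$, $\conngon$, $\unirr$, $\stabirr$ and $\irr$ for smooth surfaces of degree at least $5$ in $\PP^3$, and raised the same problem for very general hypersurfaces of large degree.
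For the latter, the following is known (see \cite[Theorem C]{BDELU}, \cite{Y} and \cite[Theorems 1.3 and 1.4]{BCFS2}; for the covering gonality, see \cite{LP,BCFS1}).

\begin{theorem}\label{theorem Known}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geq 2n+2$.
Then $\irr(X)=\stabirr(X)=\unirr(X)=d-1$. If $n\geq 4$, then
$$
d-\left\lfloor\frac{\sqrt{16n+25}-3}{2}\right\rfloor\leq\conngon(X)\leq d-\left\lfloor\frac{\sqrt{8n+1}+1}{2}\right\rfloor.
$$
\end{theorem}

So the sequence \eqref{equation Chain} has to bridge a gap of order $\sqrt{n}$.
It is shown in \cite[Theorem E]{CLM} that $\conngon_q(X)\sim d$ as $d\to\infty$, but this does not tell where the jumps occur.
We locate them for all $q$ beyond roughly $\sqrt{n/2}$.
Throughout the paper, we set
$$
\rho=\rho(n):=\max\left\{s\in\mathbb{N}\,\left|\,s(s+1)\leq 2n\right.\right\}=\left\lfloor\frac{\sqrt{8n+1}-1}{2}\right\rfloor.
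$$

\begin{theorem}\label{theorem Main}
Let $n,q\geq 2$ be integers, let $r:=\lfloor n/q\rfloor$, and let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geq 2n+2$. Then
\begin{itemize}
\item[(i)] $d-1-r\leq\conngon_q(X)\leq d-1-\min\{r,\rho\}$;

\smallskip
\item[(ii)] $\conngon_q(X)=d-1-r$ if and only if $r(r+1)\leq 2n$.
\end{itemize}
In particular, $\conngon_q(X)=d-1-\min\{r,\rho\}$ whenever $q(\rho+2)>n$.
\end{theorem}

We collect some consequences.

\begin{corollary}\label{corollary Main}
In the setting of Theorem \ref{theorem Main}, the following hold.
\begin{itemize}
\item[(i)] If $n<2q^2$, then $\conngon_q(X)=d-1-\lfloor n/q\rfloor$. This formula fails for $n=2q^2$.

\smallskip
\item[(ii)] $\conngon_q(X)=\irr(X)$ if and only if $q\geq n+1$.

\smallskip
\item[(iii)] The sequence $\big(\conngon_q(X)\big)_{q\geq 2}$ takes all the integer values between $d-1-\lfloor\sqrt{n}\rfloor$ and $d-1$.

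\smallskip
\item[(iv)] If $n=9$, then $\conngon(X)=d-4$.
\end{itemize}
\end{corollary}

By (iii), the number of jumps in \eqref{equation Chain} is unbounded.
By (ii) and Lemma \ref{lemma CLM} below, a variety dominating $X$ has no generically finite map of degree less than $d-1$ onto a rationally connected variety.
Assertion (ii) also bears on \cite[Theorem C]{CLM}, which produces such a cover of degree at most $k$ out of $k$-gonal curves through $kn$ general points: it shows that $n$ points would not suffice, in any dimension $n\geq 2$.
Finally, (iv) settles the first dimension left open in \cite{BCFS2}.

We stress that this falls short of a complete solution of the problem in \cite{B}.
When $q(\rho+2)\leq n$, and in particular when $q=2$ and $n\geq 12$, Theorem \ref{theorem Main} only provides bounds.

\smallskip
The proof builds on the work of Bastianelli, Ciliberto, Flamini and Supino \cite{BCFS1,BCFS2}, who related curves of low gonality on $X$ to the cones of lines having high contact with $X$ at a point.
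Our upper bound adapts their construction for $q=2$.
For the lower bounds, we observe that a condition on the vertex of the cone is counted once, whereas a condition on its rulings is counted $q$ times.
In the extremal case this forces the base of a cone to be uniruled, while its vertex moves in small codimension.
We rule this out for $r>\rho$ by showing that such a base has canonical singularities.
The argument also covers the case in which the base has trivial canonical bundle, as happens in (iv).

Section \ref{section Preliminaries} deals with connecting families, with the cones and with their singularities.
Theorem \ref{theorem Main} is proved in Section \ref{section Proofs}, which ends with a remark settling the case of quartic surfaces left undecided in \cite{B}.

\section{Preliminaries}\label{section Preliminaries}

\subsection*{Notation}
The ground field is $\mathbb{C}$, and varieties are irreducible.
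A \emph{general} point of a variety is a point outside a suitable proper closed subset, and a \emph{very general} point is a point outside a suitable countable union of such subsets.
We always assume $n\geq 2$.

\subsection{Connecting families}

Let $X$ be a smooth projective variety of dimension $n$.

\begin{definition}\label{definition Family}
A \emph{$q$-connecting family of pencils of degree $k$} on $X$ consists of a smooth projective family $\mathcal{C}\to T$ of connected curves $C_t$ over a smooth variety, a morphism $\varphi\colon\mathcal{C}\to X$, and a finite $T$-morphism $g\colon\mathcal{C}\to T\times\PP^1$ of degree $k$, such that $\varphi$ maps each $C_t$ birationally onto its image and the induced morphism
$$
\mathcal{C}\times_T\cdots\times_T\mathcal{C}\longrightarrow X^q
$$
is dominant.
\end{definition}

We have $\conngon_q(X)\leq k$ if and only if such a family exists with pencils of degree at most $k$ (cf. \cite[Section 2]{CLM}).
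As curves with a pencil form countably many algebraic families, it is enough for this that a very general $q$-tuple lie on an irreducible curve of gonality at most $k$.
Notice that a $q$-connecting family is also $1$-connecting.

The next statement is part of \cite[Corollary D]{CLM}, together with the monotonicity in $q$. It is trivial when $W$ is a curve.

\begin{lemma}\label{lemma CLM}
Let $W$ be a projective variety with a dominant generically finite rational map of degree $k$ to a rationally connected variety.
Then $W$, as well as any positive-dimensional projective variety dominated by $W$, has $q$-connecting gonality at most $k$ for every $q$.
\end{lemma}

\subsection{Cones of lines with high contact}

Let $X=V(f)\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geq n+2$, let $p\in X$, and let $2\leq h\leq n$.
As in \cite{BCFS1,BCFS2}, we denote by $V^h_p$ the union of the lines through $p$ which lie in $X$ or meet $X$ at $p$ with multiplicity at least $h$.
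Writing $f(p+\tau x)=\sum_j\tau^jf_j(p,x)$, where $f_j$ has bidegree $(d-j,j)$, we have
\begin{equation}\label{equation Polars}
x\in V^h_p\quad\Longleftrightarrow\quad f_1(p,x)=\cdots=f_{h-1}(p,x)=0.
\end{equation}
In coordinates such that $p=[1:0:\cdots:0]$ and $T_pX=V(x_{n+1})$, we can write
\begin{equation}\label{equation Expansion}
f=x_0^{d-1}x_{n+1}+\sum_{j=2}^dx_0^{d-j}F_j(x_1,\ldots,x_{n+1}),
\end{equation}
and we set $G_j:=F_j(x_1,\ldots,x_n,0)$.
Then $V^h_p\subset T_pX$ is the cone with vertex $p$ over
$$
\Lambda^h_p:=V(G_2,\ldots,G_{h-1})\subset\PP^{n-1},
$$
with the convention that $\Lambda^2_p=\PP^{n-1}$.
We also set $W^h_p:=X\cap V^h_p$, and we denote by $\pi_p\colon W^h_p\smallsetminus\{p\}\to\Lambda^h_p$ the projection from $p$.
The following is \cite[Theorem 1.1]{BCFS2}.

\begin{theorem}\label{theorem Dimension}
If $X$ is general, then $\dim V^h_p=n+2-h$ for every $p\in X$.
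\end{theorem}

Thus, for general $X$, every $\Lambda^h_p$ is a complete intersection of dimension $N:=n+1-h\geq 1$, and
\begin{equation}\label{equation Canonical}
\omega_{\Lambda^h_p}\cong\mathcal{O}_{\Lambda^h_p}\left(\tbinom{h}{2}-n-1\right).
\end{equation}
If moreover $X$ contains no lines, then $W^h_p$ has pure dimension $N$ and $\pi_p$ has finite fibres.

\begin{remark}\label{remark Homogeneity}
The variety of pairs $(X,p)$, with $p$ a smooth point of $X$, is a homogeneous fibre bundle over the variety of flags $(p,T_pX)$.
By \eqref{equation Expansion} its fibre is the affine space of all $(F_2,\ldots,F_d)$, which maps linearly onto the space of all $(G_2,\ldots,G_d)$.
Hence a projectively invariant constructible condition on $(X,p)$, which has codimension at least $c$ in the latter space, holds on a general $X$ along a locus of points of codimension at least $c$.
\end{remark}

\begin{lemma}\label{lemma General Vertex}
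If $X$ and $p\in X$ are general, then $\Lambda^h_p$ is smooth and irreducible, $W^h_p$ is irreducible, and $\pi_p$ has degree $d-h$.
\end{lemma}

\begin{proof}
By Remark \ref{remark Homogeneity} we may assume that $G_2,\ldots,G_d$ are general.
So $\Lambda^h_p$ is smooth and irreducible, and $V^h_p\smallsetminus\{p\}$ is smooth and irreducible of dimension $N+1\geq 2$.
On the latter variety, $X$ cuts out the divisor $\sum_{j=h}^dx_0^{d-j}G_j=0$.
This is a general member of a linear system containing all the forms $x_0G_{d-1}+G_d$, so that the system is base point free and separates points.
By Bertini's theorem the divisor is irreducible, and so is its closure $W^h_p$.
Finally, on a general ruling of the cone, $f$ has a zero of order $h$ at $p$ and $d-h$ further simple zeros.
\end{proof}

The next lemma controls the cones at special vertices.

\begin{lemma}\label{lemma Singularities}
Let $X$ be general, and assume that $h\geq 3$ and $N=n+1-h\geq 2$.
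There is a closed subset $Z\subset X$ of codimension at least $N$ such that, for $p\notin Z$, the scheme $\Lambda^h_p$ is a normal variety with canonical singularities.
If in addition $\binom{h}{2}>n$, then $\Lambda^h_p$ is not uniruled for any $p\notin Z$.
\end{lemma}

\begin{proof}
Let $m:=h-2$ be the number of equations of $\Lambda=V(G_2,\ldots,G_{h-1})$, so that $n-1=m+N$.
Given $y\in\Lambda$, we regard the $G_j$ as functions on an affine chart around $y$.
We say that $y$ is \emph{good} in the following two cases:
\begin{itemize}
\item[(a)] the differentials $d_yG_j$ are linearly independent;
\item[(b)] they span a space of dimension $m-1$ and, if $G=\sum\lambda_jG_j$ is a non-trivial combination with $d_yG=0$, then the Hessian of $G$ at $y$ has rank at least $3$ on the $(N+1)$-dimensional space $\bigcap_j\ker d_yG_j$.
\end{itemize}

Fix $y\in\PP^{n-1}$.
Since all the $G_j$ have degree at least $2$, their $2$-jets at $y$ can be prescribed arbitrarily.
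Passing through $y$ imposes $m$ conditions.
The $m\times(m+N)$ matrices of rank at most $m-2$ have codimension $2(N+2)$ (and there are none if $m=1$), while those of rank $m-1$ have codimension $N+1$.
Quadratic forms of rank at most $2$ in $N+1$ variables have codimension $\binom{N}{2}$.
Letting $y$ vary, we see that the tuples $(G_2,\ldots,G_{h-1})$ for which some point of $\Lambda$ is not good have codimension at least
$$
m+\min\left\{2(N+2),\,N+1+\tbinom{N}{2}\right\}-(m+N)=\min\left\{N+4,\,1+\tbinom{N}{2}\right\}\geq N.
$$
By Remark \ref{remark Homogeneity}, all points of $\Lambda^h_p$ are good for $p$ outside a closed subset $Z$ of codimension at least $N$.

At a point of type (a), $\Lambda$ is smooth.
At a point of type (b), $m-1$ of the equations define a smooth $(N+1)$-fold, in which $\Lambda$ is the hypersurface $G=0$, with a double point of rank at least $3$.
Cutting by $N-2$ general hyperplanes through $y$, we get a surface with an ordinary double point.
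By Elkik's theorem on deformations of rational singularities \cite{E}, the singularity of $\Lambda$ at $y$ is rational, and in particular normal.
Being Gorenstein, it is canonical \cite[Corollary 5.24]{KM}.
A complete intersection of positive dimension is connected, so $\Lambda^h_p$ is a normal variety for $p\notin Z$.

If $\binom{h}{2}>n$, then $\omega_{\Lambda^h_p}$ has a non-zero section by \eqref{equation Canonical}.
As the singularities are canonical, this lifts to a non-zero canonical form on a desingularization, which therefore is not uniruled.
\end{proof}

\subsection{Pencils of low degree}

We need two known facts.
The first one is \cite[Theorem 2.5]{BCD}, which extends a result of \cite{LP}.
We apply it to the correspondence with null trace defined by a general $(n-1)$-dimensional subfamily of the given family (cf. \cite[Section 2.2]{B}).
The second one is \cite[Proposition 3.8]{BDELU}.

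\begin{theorem}\label{theorem Facts}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geq n+3$.
\begin{itemize}
\item[(i)] Every $1$-connecting family of pencils of degree $k$ on $X$ has $k\geq d-n$.
If $k\leq 2d-2n-3$, then $\varphi$ maps a general fibre of $g$ onto $k$ distinct collinear points.

\smallskip
\item[(ii)] If $X$ is very general and $d\geq 2n$, then every subvariety $S\subset X$ of dimension $s>0$ satisfies $\covgon(S)\geq d-2n+s$.
\end{itemize}
\end{theorem}

In particular, a very general hypersurface of degree $d\geq 2n+2$ contains no lines.
For $n\geq 3$ and $k\leq d-3$, the following result is \cite[Proposition 2.12]{BCFS1}.
As we also need $k=d-2$, we give a proof, using focal points in the spirit of \cite{BCD,BDELU,BCFS1}.

\begin{proposition}\label{proposition Structure}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geq 2n+2$, and consider a $1$-connecting family of pencils of degree $k\leq d-2$.
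Then $h:=d-k$ satisfies $2\leq h\leq n$ and, up to shrinking $T$, there is a morphism $T\to X$, $t\mapsto p_t$, such that $\varphi(C_t)\subset W^h_{p_t}$ and $\pi_{p_t}$ maps $\varphi(C_t)$ dominantly to a rational curve in $\Lambda^h_{p_t}$.
\end{proposition}

\begin{proof}
Since $k\leq d-2\leq 2d-2n-3$, Theorem \ref{theorem Facts}(i) gives $h\leq n$, and provides a line $\ell_b$ containing $\varphi(g^{-1}(b))$ for every $b$ in a dense open subset $B\subset T\times\PP^1$.
As $\ell_b\not\subset X$, we can write
$$
\ell_b\cdot X=\varphi_*g^*(b)+R_b,
$$
where $R_b$ is effective of degree $h$.
The closure of the union of the lines $\ell_b$ is irreducible and contains $X$ strictly, so it equals $\PP^{n+1}$.
After shrinking $B$, the supports of the divisors $R_b$ form a finite \'etale cover of $B$ contained in $B\times X$.
Let $D$ be one of its components, let $e\leq h$ be the degree of $D\to B$, and let $S\subset X$ be the closure of the image of $D$, of dimension $s$.

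We claim that
\begin{equation}\label{equation Focal}
e(n-s)\leq n.
\end{equation}
Let $b\in B$ be general. The family of lines has a characteristic map
$$
\chi\colon T_bB\otimes\mathcal{O}_{\ell_b}\longrightarrow N_{\ell_b/\PP^{n+1}}\cong\mathcal{O}_{\ell_b}(1)^{\oplus n}.
$$
The lines fill $\PP^{n+1}$, so $\chi$ is generically surjective by generic smoothness.
Hence some $n\times n$ minor $\delta\in H^0(\mathcal{O}_{\ell_b}(n))$ of $\chi$ is non-zero.
Let $(b,y)\in D$. Then $y$ is a smooth point of $S$, and a local section of $D\to B$ gives points $y(b')\in\ell_{b'}\cap S$ with $y(b)=y$.
It follows that the image of $\chi$ at $y$ is contained in the image of $T_yS$.
So $\chi$ has rank at most $s$ at $y$, and $\delta$ vanishes there to order at least $n-s$.
As there are $e$ such points on $\ell_b$, we get \eqref{equation Focal}.

Suppose that $D\to X$ does not contract the curves lying over $\{t\}\times\PP^1$, for general $t$.
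These curves have degree at most $e$ over $\PP^1$, and their images cover a dense subset of $S$.
Then $s\geq 1$, and Theorem \ref{theorem Facts}(ii) yields $e\geq d-2n+s\geq s+2$.
As $e\leq n$, we have $s\leq n-2$, and therefore
$$
e(n-s)>(s+1)(n-s)=n+s(n-s-1)\geq n,
$$
against \eqref{equation Focal}.

Thus, for general $t\in T$, the support of $R_{(t,z)}$ does not depend on the general point $z\in\PP^1$.
If it contained two points, then $\ell_{(t,z)}$ would not depend on $z$ either, and the curve $\varphi(C_t)\subset X$ would be a line.
So $R_{(t,z)}=hp_t$ for a single point $p_t\in X$, which depends rationally on $t$, and $\ell_{(t,z)}$ is a ruling of $V^h_{p_t}$.
Therefore $\varphi(C_t)\subset W^h_{p_t}$, and its projection from $p_t$ is the image of the non-constant map $\PP^1\to\Lambda^h_{p_t}$ given by $z\mapsto\ell_{(t,z)}$.
\end{proof}

\section{Proofs}\label{section Proofs}

We treat the upper bound and the lower bounds in turn, and then we deduce Theorem \ref{theorem Main} and Corollary \ref{corollary Main}.

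\begin{theorem}\label{theorem Upper}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geq 2n+2$.
Let $q\geq 2$ and $s\geq 0$ be integers with $qs\leq n$ and $s(s+1)\leq 2n$. Then
$$\conngon_q(X)\leq d-1-s.$$
\end{theorem}

\begin{proof}
For $s=0$, apply Lemma \ref{lemma CLM} to the projection from a point of $X$.
Assume $s\geq 1$ and set $h:=s+1$, so that $2\leq h\leq n$.
Following \cite[Section 3]{BCFS2}, we consider
$$
I:=\left\{(p,x_1,\ldots,x_q)\in X\times X^q\,\left|\,x_1,\ldots,x_q\in V^h_p\right.\right\}.
$$
By \eqref{equation Polars}, $I$ is defined by $qs$ equations, each of positive degree in $p$.
Since $qs\leq n$, they have a common solution $p\in X$ for any $x_1,\ldots,x_q$.
Hence some irreducible component $I_0\subset I$ dominates $X^q$, and
$$\dim I_0\geq n+qn-qs=n+q(n-s).$$
The fibre of $I$ over any $p\in X$ is $(W^h_p)^q$, which has dimension $q(n-s)$ by Theorem \ref{theorem Dimension}.
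Therefore $I_0$ dominates the first factor, with fibres of dimension $q(n-s)$.
By Lemma \ref{lemma General Vertex}, the fibre of $I_0$ over a general $p$ is then the whole of $(W^h_p)^q$.

For such a point $p$, the variety $\Lambda^h_p$ is smooth, and it is Fano by \eqref{equation Canonical}, because $\binom{h}{2}\leq n$.
So it is rationally connected \cite{Ca,KMM}.
The projection $\pi_p$ has degree $d-1-s$.
By Lemma \ref{lemma CLM}, a general $q$-tuple of points of $W^h_p$ lies on an irreducible curve of gonality at most $d-1-s$.

The $q$-tuples of $X$ lying on such a curve form a countable union of constructible sets $A_i\subset X^q$.
If no $A_i$ were dense, their preimages would be nowhere dense in $I_0$, and hence in the fibre $(W^h_p)^q$ over a very general $p$.
This contradicts what we have just seen. So some $A_i$ is dense, and the assertion follows.
\end{proof}

\begin{theorem}\label{theorem Lower}
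Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geq 2n+2$.
Let $q\geq 2$ and $r:=\lfloor n/q\rfloor$. Then
$$\conngon_q(X)\geq d-1-r,$$
and the inequality is strict if $r(r+1)>2n$.
\end{theorem}

\begin{proof}
Consider a $q$-connecting family of pencils of degree $k=\conngon_q(X)$.
Both assertions are clear if $k\geq d-1$, so we assume $k\leq d-2$.
Let $h=d-k$ and $t\mapsto p_t$ be as in Proposition \ref{proposition Structure}.
Let $P\subset X$ be the closure of the set of the vertices $p_t$, and let $a$ be its codimension in $X$.
For $p\in P$, we set
$$
\Sigma_p:=\bigcup_{p_t=p}\varphi(C_t)\subset W^h_p.
$$
These sets are the fibres of the image of $\mathcal{C}$ in $P\times X$.
Thus, after replacing $T$ by the preimage of a dense open subset of $P$, the non-empty ones are constructible of the same dimension $u$.
By Theorem \ref{theorem Dimension}, we have $u\leq n+1-h$.

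A general point of $X^q$ belongs to $(\Sigma_p)^q$ for some $p\in P$.
Hence $qn\leq(n-a)+qu$.
If $c:=n+1-h-u\geq 0$ denotes the codimension of $\Sigma_p$ in $W^h_p$, this reads
\begin{equation}\label{equation Count}
a+q(h-1+c)\leq n.
\end{equation}
In particular $h-1\leq r$, that is, $k\geq d-1-r$.

Now suppose that $k=d-1-r$ and $r(r+1)>2n$.
Then $h-1=r$ and, since $q(r+1)>n$, inequality \eqref{equation Count} forces
$$c=0\qquad\text{and}\qquad a\leq n-qr.$$
From $r(r+1)>2n\geq 2qr$ we get $r\geq 2q\geq 4$.
So $h\geq 5$, and $N=n+1-h=n-r\geq r\geq 4$.
Moreover $a\leq n-qr<N$.
Thus Lemma \ref{lemma Singularities} applies, and $P$ is not contained in the closed subset $Z$ occurring there.
As $\binom{h}{2}=\frac{r(r+1)}{2}>n$, for general $p\in P$ the scheme $\Lambda^h_p$ is an $N$-dimensional variety which is not uniruled.

On the other hand, $c=0$ means that $\dim\Sigma_p=N$.
Since $\pi_p$ has finite fibres, the image of $\Sigma_p\smallsetminus\{p\}$ is dense in $\Lambda^h_p$.
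By Proposition \ref{proposition Structure} this image is covered by rational curves, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem Main}]
Assertion (i) follows from Theorem \ref{theorem Lower} and from Theorem \ref{theorem Upper} with $s=\min\{r,\rho\}$.
If $r(r+1)\leq 2n$, then $r\leq\rho$ and the two bounds agree.
Otherwise the lower bound is strict by Theorem \ref{theorem Lower}, and this proves (ii).
Finally, $q(\rho+2)>n$ means that $r\leq\rho+1$.
The case $r\leq\rho$ has just been settled, and for $r=\rho+1$ we have $d-2-\rho<\conngon_q(X)\leq d-1-\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary Main}]
(i) If $n<2q^2$, then $r+1\leq 2q$, so $r(r+1)\leq 2qr\leq 2n$.
If $n=2q^2$, then $r=2q$ and $r(r+1)=2n+2q$.

(ii) Recall that $\irr(X)=d-1$.
If $q\geq n+1$, then $r=0$ and $\conngon_q(X)=d-1$.
If $q\leq n$, then $\min\{r,\rho\}\geq 1$ and $\conngon_q(X)\leq d-2$.

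(iii) The value $d-1$ occurs by (ii).
Given $1\leq s\leq\sqrt{n}$, set $q:=\lfloor n/s\rfloor\geq\max\{2,s\}$.
Then $0\leq n-qs<s\leq q$, so that $\lfloor n/q\rfloor=s$.
As $s(s+1)\leq 2s^2\leq 2n$, we obtain $\conngon_q(X)=d-1-s$.

(iv) For $n=9$ and $q=2$ we have $\rho=3$ and $r=4=\rho+1$.
\end{proof}

\begin{remark}\label{remark Quartics}
Among smooth surfaces $S\subset\PP^3$, the only invariant not determined in \cite{B} is $\stabirr(S)$ for $d=4$.
We note that $\stabirr(S)=\irr(S)$ holds in this case too.
Since $2\leq\stabirr(S)\leq\irr(S)\leq 3$, it is enough to show that $\irr(S)=2$ whenever there is a dominant rational map $S\times\PP^m\dashrightarrow\PP^{m+2}$ of degree $2$.
Let $\tau$ be the associated birational involution of $S\times\PP^m$.
As $S$ is not uniruled, $\tau$ maps general fibres of the first projection to fibres.
So it induces a birational map $\iota$ of $S$ with $\iota^2=\mathrm{id}_S$.
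The surface $S/\langle\iota\rangle$ is dominated by $(S\times\PP^m)/\langle\tau\rangle$, which is rational.
By Castelnuovo's theorem $S/\langle\iota\rangle$ is rational, whence $\iota\neq\mathrm{id}_S$ and $\irr(S)=2$.
\end{remark}

\end{document}
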